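\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{\rm\bfseries{Remark}}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\RP}{\mathbb{RP}^{2}}

\begin{document}

\title{Twisting $E(1)$ in the complement of a cuspidal cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Akbulut's theorem that a twist along the plug
$W_{1,2}$, and hence along an $\RP$, turns $E(1)$ into the Dolgachev surface
$E(1)_{2,3}$. We find the plug as the complement of a cuspidal cubic in
$\CP\#\CPb$, and recognize the twisted manifold by surgering two circles in
$S^1\times S^3$. The proof applies to $E(1)_{p,q}$ for all coprime $p,q$.
\end{abstract}

\maketitle

\section{Introduction}

Why should cutting out and regluing a neighborhood of a single projective plane
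undo two logarithmic transforms? Donaldson \cite{d} showed that the Dolgachev
surface $E(1)_{2,3}$ is an exotic copy of $E(1)=\CP\#9\CPb$, and Akbulut
\cite{a1} discovered that the two manifolds differ by just such a regluing. His
proof locates the regluing in a handlebody of $E(1)$ from \cite{a2}, identifies
$E(1)_{2,3}$ with the knot surgery of $E(1)$ by the trefoil, and then quotes the
theorem \cite{a3} that this knot surgery does not change the double of the cusp
neighborhood. That theorem rests on the standardness of Scharlemann's manifold
\cite{a4}. It was later given easier proofs, valid for all knots, by Tange
\cite{t1} and Akbulut \cite{a5}, and logarithmic transforms of the double were
treated by handle calculus in \cite{a6}. The proof below uses none of these
results on knot surgery or on the double, and no handlebody of $E(1)$ or
$E(1)_{2,3}$ is taken from the literature.

We recall the plug of Akbulut and Yasui \cite{ay}. Let $a\cup b\subset S^3$ be
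the closed $2$-braid with two positive full twists, and let $c$ be its axis. Put
a dot on $a$, and give $b$ and $c$ the framings $0$ and $-1$. This diagram
defines $W_{1,2}$. The subdiagram $a\cup b$ defines $W$, the tubular
neighborhood of a standard $\RP\subset S^4$. A rotation by $180^\circ$
interchanges $a$ and $b$ and preserves $c$, so it induces an involution $f$ of
$\partial W_{1,2}$. This involution interchanges the $0$-framed meridians
$\alpha$ of $a$ and $\beta$ of $b$. The pair $(W_{1,2},f)$ is a \emph{plug}; in
particular $W_{1,2}$ is Stein and $f$ extends to no homeomorphism of it
\cite{ay}. The \emph{plug twist} is the operation
$N\cup_{id}W_{1,2}\mapsto N\cup_f W_{1,2}$. The rotation extends over the
$2$-handle attached along $c$, so the plug twist has the same effect as regluing
$W$ by the rotation. It is therefore a twist along $\RP$.

Apart from elementary handle theory (including Cerf's theorem, by which a
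$4$-handle can be attached in only one way), we need two textbook facts about
elliptic surfaces.
\begin{itemize}
\item[(i)] A regular neighborhood $C$ of a cusp fiber is obtained from a fibered
neighborhood $T^2\times D^2$ of a regular fiber by attaching two $2$-handles.
They are attached along the vanishing cycles $\gamma_1,\gamma_2$, which are
essential circles in two fibers over $\partial D^2$ \cite[\S 8.2]{gs}.
\item[(ii)] Logarithmic transforms of multiplicities $p$ and $q$ on two regular
fibers of $E(1)$ give a manifold $E(1)_{p,q}$ whose diffeomorphism type depends
only on $p$ and $q$ \cite[Theorem 3.3.3 and \S 8.3]{gs}.
\end{itemize}

The plan of comparing the twisted manifold with the double of $C$, and the
handle slide in Step 2, come from \cite{a1}. The description of two logarithmic
transforms by a torus knot exterior is well known (see
\cite[Proposition 2.3]{t2}). The two surgeries on $S^1\times S^3$ that end
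Step 3 occur in Baykur's proof \cite{b} that $E(1)_K\#\CP$ dissolves, which
follows Mandelbaum, Moishezon and Gompf \cite{g}. What we add is the model of
the plug in Step 1, and the observation that doubling performs these two
surgeries, so that no stabilization is needed. The case $(p,q)=(2,3)$ of the
following statement is the theorem of \cite{a1}.

\begin{thm}\label{main}
For any coprime $p,q\geq 2$ there is a decomposition $E(1)=N\cup_{id}W_{1,2}$
such that $N\cup_f W_{1,2}$ is diffeomorphic to $E(1)_{p,q}$. In particular, a
twist along an imbedded $\RP$ turns $E(1)$ into $E(1)_{2,3}$.
\end{thm}

\begin{proof}
\emph{Step 1. The plug is the complement of a cuspidal cubic.}
Let $X$ be the blow-up of $\CP$ at the flex $[0:1:0]$ of the cubic $y^2z=x^3$.
Let $\Gamma$ be the proper transform of the cubic, $\ell$ that of the line
$z=0$, and $e$ the exceptional curve. Then $\Gamma^2=8$, $\ell^2=0$, $e^2=-1$,
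and $X-(\ell\cup e)$ is the affine plane $\C^2$ with coordinates $(x,y)$. In the
chart $(u,v)=(x/y,\,1/x)$ centered at $\ell\cap e$, the three curves are
\[
\Gamma=\{v=u^2\},\qquad \ell=\{v=0\},\qquad e=\{u=0\}.
\]
A regular neighborhood $R$ of $\ell\cup e$ is the union of three bidisks, each
written in a standard chart of $X$:
\begin{gather*}
h^0=\{|u|\le 1,\ |v|\le 2\},\\
h_\ell=\{|1/u|\le 1,\ |v|\le \tfrac12\},\qquad
h_e=\{|1/v|\le \tfrac12,\ |uv|\le \tfrac12\}.
\end{gather*}
Here $h_\ell$ and $h_e$ are $2$-handles attached to the $0$-handle $h^0$ along
$b=\ell\cap\partial h^0$ and $c=e\cap\partial h^0$, with framings $\ell^2=0$ and
$e^2=-1$. The cubic misses both $2$-handles and meets $h^0$ in the disk
$\Delta=\{v=u^2,\ |u|\le1\}$. This disk is unknotted, as the isotopy $v=su^2$,
$0\le s\le 1$, shows. So deleting a thin tubular neighborhood
$H=\Delta\times D^2$ from $R$ puts a dot on $a=\partial\Delta$. Now
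\[
a=\{|u|=1,\ v=u^2\},\qquad b=\{|u|=1,\ v=0\},\qquad c=\{u=0,\ |v|=2\}
\]
is the closed $2$-braid with two positive full twists, together with its axis.
Hence $\overline{R-H}=W_{1,2}$.

Let $B=\overline{X-R}$. In affine coordinates, $R\cap\C^2$ is the set where
$|x|\ge2$, or $|y|\ge 2$, or $\frac12\le|x|\le|y|$. The flow
$(x,y)\mapsto(t^2x,t^3y)$, $t>0$, preserves $\Gamma$, and each of its orbits in
$\C^2-0$ crosses $\partial R$ exactly once, transversally. So $B$ is a $4$-ball
which meets $\Gamma$ in the cone on the trefoil, the link of the cusp. Thus
\[
X=(B\cup H)\cup_{id}W_{1,2},
\]
where the regular neighborhood $B\cup H$ of $\Gamma$ is a $4$-ball with the
$2$-handle $H$ attached along the $8$-framed trefoil. The framed circle $\alpha$
is isotopic in $\partial W_{1,2}$ to $pt\times\partial D^2\subset H$ with its
product framing. Seen from $B$, it is therefore the $0$-framed meridian of the
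trefoil.

\medskip
\emph{Step 2. The twist produces a double.}
The cubic $2z^3=xy^2$ meets $y^2z=x^3$ in the nine distinct points $[u:1:u^3]$
with $2u^9=u$. One of them is the flex, and the other eight lie in the interior
of $\Delta$. Blowing up $X$ at these eight points resolves the pencil spanned by
the two cubics. We get the elliptic surface
\[
E(1)=N_0\cup_{id}W_{1,2},\qquad N_0=(B\cup H)\#8\CPb ,
\]
in which the proper transform of $\Gamma$ is a cusp fiber. In the diagram of
$B\cup H$, these blow-ups lower the framing of the trefoil to $0$ and add eight
$(-1)$-framed meridians parallel to $\alpha$. The $0$-framed trefoil describes a
regular neighborhood $C\subset N_0$ of the cusp fiber.

Since $a\cup c$ is a Hopf link, the $2$-handle $c$ cancels the $1$-handle of
$W_{1,2}$, leaving a $4$-ball with the single $2$-handle $b$. Turned upside
down, $W_{1,2}$ is thus a $2$-handle attached along the $0$-framed $\beta$,
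followed by a $4$-handle. When we glue by $f$, this $2$-handle is attached to
$N_0$ along the $0$-framed $\alpha$. Slide each of the eight meridians over it.
They become split $(-1)$-framed unknots. What remains is $C$ with a $2$-handle
on the $0$-framed meridian of the trefoil and a $4$-handle, which is the double
of $C$. All of this takes place outside $C$, so
\begin{equation}\label{double}
N_0\cup_f W_{1,2}\;\cong\; C\cup_{id}\big((-C)\#8\CPb\big)
\quad\text{by a map that is the identity on } C.
\end{equation}

\medskip
\emph{Step 3. The logarithmic transforms disappear in the double.}
Write the submanifold $T^2\times D^2\subset C$ of (i) as $S^1\times V$, with
$V=S^1\times D^2$, choosing the splitting of $T^2$ so that
$\gamma_1=S^1\times pt$. Let $K\subset S^3$ be a regular orbit of the circle
action $(z_1,z_2)\mapsto(\lambda^pz_1,\lambda^qz_2)$. Identify an invariant
tubular neighborhood of $K$ with $-V$, so that the orbits are the circles
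$S^1\times pt\subset V$. Let $V'$ be the closure of its complement. Then
\[
V'\cup(-V)=S^3 .
\]
The manifold $V'$ is Seifert fibered over a disk, with two exceptional fibers of
multiplicities $p$ and $q$. Outside neighborhoods of these it is a circle bundle
over a pair of pants, and the product structure on $\partial V'=\partial V$
extends over that bundle. So $V'$ arises from $V$ by Dehn surgeries on two
fibers, with new meridians winding $p$ and $q$ times around the old ones in the
base. Replacing $S^1\times V$ by $S^1\times V'$ is therefore a pair of
logarithmic transforms of multiplicities $p$ and $q$. Let $C'\subset N$ be the
result of this replacement in $C\subset N_0$. By (ii) and \eqref{double},
\begin{equation}\label{both}
N\cup_{id}W_{1,2}\cong E(1)_{p,q},\qquad
N\cup_fW_{1,2}\cong\big(C'\cup_{id}(-C)\big)\#8\CPb .
\end{equation}

By (i), $C'$ and $C$ are obtained from $S^1\times V'$ and $S^1\times V$ by
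attaching the same two $2$-handles. In $C'\cup_{id}(-C)$, each of these handles
joins its mirror image along $D^2\times\partial D^2$ to form a copy of
$D^2\times S^2$. The rest of the manifold is
\[
(S^1\times V')\cup-(S^1\times V)=S^1\times S^3
\]
cut open along the two attaching solid tori, that is, with tubular neighborhoods
of $\gamma_1$ and $\gamma_2$ removed. So $C'\cup_{id}(-C)$ is the result of
surgery on the circles $\gamma_1$ and $\gamma_2$ in $S^1\times S^3$.

Surgery on $\gamma_1=S^1\times pt$ gives $S^4$ for either framing, because the
change of framing extends over the complement $S^1\times B^3$. Every circle in
$S^4$ is unknotted, so surgery on $\gamma_2$ then gives $S^2\times S^2$ or
$\CP\#\CPb$. These two become diffeomorphic after one blow-up, so in both cases
\eqref{both} yields
\[
N\cup_fW_{1,2}\cong\CP\#9\CPb=E(1).
\]
Finally, use $f$ to identify $\partial N$ with $\partial W_{1,2}$. Since $f$ is
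an involution, this interchanges the two gluings in \eqref{both} and gives the
decomposition in the statement.
\end{proof}

\begin{rem}
The computation of $N\cup_fW_{1,2}$ used only the equation $V'\cup(-V)=S^3$, so
$K$ may be any knot. Every orientation preserving diffeomorphism of the boundary
of $E(1)-\operatorname{int}(T^2\times D^2)$ extends over that manifold
\cite[Theorem 8.3.11]{gs}. Hence $N\cup_{id}W_{1,2}$ is then the
Fintushel--Stern knot surgery manifold $E(1)_K$, even though our gluing is not
the one in its definition. So every $E(1)_K$ is a twist of $E(1)$ along
$W_{1,2}$. This possibility was raised in \cite{a1} and confirmed in \cite{t1}.
The change of gluing is what shortens the proof: the usual one leads to the
product of $S^1$ with the $0$-surgery on $K$, where ours leads to
$S^1\times S^3$.
\end{rem}

\begin{rem}
Step 1 also shows why $f$ extends to no homeomorphism of $W_{1,2}$. Without the
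eight blow-ups, the argument of Step 2 says that the twist turns $X=\CP\#\CPb$
into the double of $B\cup H$. The intersection form of this double is
$\left(\begin{smallmatrix}8&1\\1&0\end{smallmatrix}\right)$, which is even,
while that of $X$ is odd.
\end{rem}

\end{document}
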